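\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thr}{Theorem}
\newtheorem{lem}[thr]{Lemma}
\newtheorem{cor}[thr]{Corollary}
\newtheorem{obs}[thr]{Observation}

\theoremstyle{definition}
\newtheorem{defn}[thr]{Definition}
\newtheorem{quest}[thr]{Question}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\nc{\operatorname{nc}}
\def\xc{\operatorname{xc}}
\def\vxc{\operatorname{vxc}}
\def\St{\operatorname{St}}
\def\diam{\operatorname{diam}}

\begin{document}

\title{Sublinear networks for piecewise affine functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every continuous piecewise affine function on the plane with $p$ pieces is computed by a ReLU network with $O(\sqrt{p})$ neurons, and this bound is optimal. Linear finite element functions have networks of sublinear size in every fixed dimension.
\end{abstract}

\maketitle

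Neural networks with the ReLU activation compute precisely the continuous piecewise affine functions. This paper is about the cost of such a representation.

\begin{quest}\label{qmain}
What is the smallest number, $\nc(p)$, such that every continuous piecewise affine function $\R^2\to\R$ with at most $p$ pieces is computed by a ReLU network with at most $\nc(p)$ neurons?
\end{quest}

The known estimates put $\nc(p)$ between constant multiples of $\sqrt p$ and $p$. We determine its order of growth, and we apply the same method to simplicial meshes of higher dimension.

\section{Introduction}

We write $z^+=\max\{z,0\}$, and $\rho$ denotes the map that applies this operation to every coordinate of a vector. A \textit{network} of \textit{depth} $L$ is an expression
$$T_L\circ\rho\circ T_{L-1}\circ\cdots\circ\rho\circ T_0$$
in which the $T_i$ are real affine maps. The coordinates to which $\rho$ is applied are the \textit{neurons}, and they form $L$ \textit{hidden layers}. The \textit{width} is the largest number of neurons in a layer. All representations in this paper are exact.

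A continuous function is \textit{piecewise affine} if its domain is a finite union of polyhedra on each of which it is affine. For a piecewise affine $f:\R^d\to\R$, consider the set of points in a neighborhood of which $f$ is affine. The connected components of this set are the \textit{pieces} of $f$, and they need not be convex or bounded. The distinct affine functions that appear on the pieces are the \textit{components} of $f$.

The size of exact representations matters for several reasons. Approximation bounds for splines and finite elements pass to networks through such representations~\cite{DDFHP, HLXZ}. Also, a small network for the support function of a polytope allows one to optimize over that polytope with two small linear programs~\cite{HL}. We will need two general facts, neither of which gives a useful bound on the size.

\begin{thr}\label{thrmaxmin}\emph{(See~\cite{Ovch}.)}
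Every piecewise affine function on $\R^d$ has the form $\max_i\min_{\ell\in \mathcal{S}_i}\ell$, where the $\mathcal{S}_i$ are sets of its components.
\end{thr}

\begin{thr}\label{thrtwo}\emph{(See~\cite{ABMM, BHRSY}.)}
Every piecewise affine function on $\R^d$ is computed by a network of depth two.
\end{thr}

We apply Theorem~\ref{thrtwo} only to a few fixed functions given by max--min formulas. If these formulas are evaluated directly instead, the bounds on the width below stay the same, and the depths increase by constant factors.

\section{Functions on the plane}\label{secres}

In one variable, the analogue of Question~\ref{qmain} is understood. Daubechies, DeVore, Foucart, Hanin and Petrova~\cite{DDFHP} showed that a function with $p$ pieces on an interval has a network of width $W$ and depth $O(1+p/W^2)$ for every sufficiently large $W$; see also~\cite{SYZ}. So the order of $\sqrt p$ neurons is enough on a line, and a count of parameters shows that it is also needed.

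For two or more variables, the general upper bounds have been at least linear. He, Li, Xu and Zheng~\cite{HLXZ} used a linear number of neurons for finite element functions on shape-regular meshes whose nodal basis functions have convex supports; further constructions on triangulations appear in~\cite{Cal, HJX}. Chen, Garudadri and Rao~\cite{CGR} gave a bound that is quadratic in the number of convex pieces. The best result on Question~\ref{qmain} is due to Zanotti~\cite{Zan}, who proved that $\nc(p)=O(p)$ with networks of depth two. Since his networks have only $O(p)$ nonzero weights, he suggested that further layers bring no advantage for this task. This is so for the number of weights, but the number of neurons behaves differently.

\begin{thr}\label{thrmain}
We have $\nc(p)=\Theta(\sqrt p)$. More precisely,

(a) every piecewise affine function on $\R^2$ with at most $p$ pieces is computed by a network of depth four and width $O(\sqrt p)$;

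(b) some such function requires $\Omega(\sqrt p)$ neurons at any depth;

(c) some such function requires $\Omega(p)$ neurons at depth two.
\end{thr}

The proof also gives the full trade-off between width and depth.

\begin{thr}\label{thrtrade}
There is a constant $W_0$ such that, for all $W\geqslant W_0$, every piecewise affine function on $\R^2$ with at most $p$ pieces is computed by a network of width at most $W$ and depth $O(1+p/W^2)$. This is optimal up to a constant factor.
\end{thr}

Now let $K$ be a finite simplicial complex in $\R^d$, and let $|K|$ be the union of its faces. We say that $K$ is $\theta$\textit{-regular} if its maximal faces have dimension $d$, every maximal face $\tau$ contains a ball of radius $\theta\diam\tau$, and $\diam\tau\geqslant\theta\diam\tau'$ for any two maximal faces that meet. The diameters of distant faces are not restricted, so this covers the graded meshes of adaptive finite element methods.

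\begin{thr}\label{thrmesh}
Fix $d$ and $\theta>0$. Let $K$ be a simplicial complex in $\R^d$ with $N$ faces, and let $f:|K|\to\R$ be affine on every face.

(a) If $K$ is $\theta$-regular, then $f$ is computed on $|K|$ by a network of depth four and width $O(\sqrt N)$. Almost all such $f$ require $\Omega(\sqrt N)$ neurons at any depth.

(b) For arbitrary $K$, the function $f$ is computed on $|K|$ by a network of depth $O(1)$ and width $O(N^{d/(d+1)})$.
\end{thr}

Finally, let $\xc(P)$ be the smallest number of facets of a polytope that projects onto a polytope $P$. The \textit{virtual extension complexity} $\vxc(P)$ is the minimum of $\xc(Q)+\xc(R)$ over all polytopes with $P+Q=R$, see~\cite{HL}. Black, Hertrich, Kober and Loho~\cite{BHKL} proved that its maximum over $n$-gons is $\Theta(\sqrt n)$. We get the same order one dimension higher.

\begin{cor}\label{corpoly}
The support function of a three-dimensional polytope with $n$ vertices is computed by a network with $O(\sqrt n)$ neurons. The largest virtual extension complexity of such a polytope is $\Theta(\sqrt n)$.
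\end{cor}

\section{Preliminaries}

The constants in the $O$-notation depend on $d$ only, and also on $\theta$ when regular complexes are discussed. Networks can be run in parallel, which adds their widths, or one after another, which adds their depths. A number can be carried through a layer by two neurons because $z=z^+-(-z)^+$.

A \textit{complex} is either a finite simplicial complex or a finite simplicial fan in $\R^d$. Its \textit{faces} are the non-empty simplices or the non-zero cones, respectively. When we work with a fan, all functions are positively homogeneous, and the word `affine' means `linear'. The \textit{star} $\St F$ of a face $F$ is the union of the closed faces that contain $F$. A \textit{dissection} of a set is a covering of it by closed cells with disjoint interiors.

\begin{defn}
A piecewise affine function on $\R^d$ is \textit{simple} if it has at most $C$ components. Here $C=C(d)$ is a constant, chosen so large that all the functions claimed to be simple below are covered. We put $\kappa=C\,2^C$ and define $U:\R^\kappa\to\R$ by
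$$U(z)=\max_{1\leqslant i\leqslant 2^C}\,\min_{1\leqslant j\leqslant C}z_{ij}.$$
\end{defn}

\begin{obs}\label{obssimple}
Every simple function $t$ equals $U\circ A$ with an affine map $A$, and so it has a network of depth two and width $O(1)$. If $t(v)=0$, then, in a neighborhood of $v$, we have $t=U\circ A'$ with an affine map $A'$ such that $A'(v)=0$.
\end{obs}

\begin{proof}
We write $t$ as in Theorem~\ref{thrmaxmin}, repeat some of the entries, and apply Theorem~\ref{thrtwo} to $U$. For the second claim, we delete the minima that are negative at $v$, and from the other minima we delete the components that are positive at $v$. This does not change the function near $v$.
\end{proof}

\begin{obs}\label{obscomp}
Let $g$ and $h\geqslant0$ be piecewise affine functions on $|K|$, where $K$ is a complex. If $g$ vanishes wherever $h$ does, then $|g|\leqslant Mh$ for all sufficiently large $M$.
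\end{obs}

\begin{proof}
We subdivide $K$ so that $|g|$ and $h$ are affine on all faces. It then suffices to ensure the inequality at finitely many vertices or rays.
\end{proof}

We write $[z]_s=\max\{-s,\min\{z,s\}\}$. For $s\geqslant0$, this is the point of $[-s,s]$ nearest to $z$. The following identity is our substitute for a partition of unity.

\begin{obs}\label{obspatch}
Let $\mu_1,\ldots,\mu_k$ be nonnegative functions, and let $S_i=\mu_1+\ldots+\mu_i$ with $S_0=0$. If $|f|\leqslant S_k$ on a set $D$, and if $g_i=f$ at all points of $D$ with $\mu_i>0$, then
$$f=\sum_{i=1}^k\left([g_i]_{S_i}-[g_i]_{S_{i-1}}\right)\quad\mbox{on $D$}.$$
In particular, networks for the $g_i$ and $\mu_i$, run in parallel and followed by two layers of width $O(k)$, compute $f$ on $D$.
\end{obs}

\begin{proof}
The $i$th summand vanishes where $\mu_i=0$, whatever $g_i$ is. So we can replace $g_i$ by $f$, and the sum telescopes to $[f]_{S_k}=f$. The last claim follows from Theorem~\ref{thrtwo}.
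\end{proof}

The plan of the proof is as follows. In Section~\ref{secterms}, we write a function as a sum of simple terms with small supports. Section~\ref{secshare} explains how one group of neurons can compute different terms in different regions, so that $k$ regions with $m$ terms each cost $O(k+m)$ neurons instead of $O(km)$. It remains to find such regions. The main obstacle is a vertex of high degree, because every neighborhood of it meets many terms. We overcome it on the plane in Section~\ref{secplane} and in higher dimension in Section~\ref{secmesh}. The proofs are completed in Section~\ref{seccompl}.

\section{Local terms}\label{secterms}

Decompositions into linearly many functions of bounded complexity appear in~\cite{Cal, Zan}. We need one in which every summand stays inside a star.

\begin{lem}\label{lemwindow}
For every face $F$ of a complex $K$, there is a simple function $\omega_F\geqslant0$ that is positive on the relative interior of $F$ and vanishes on all faces not containing $F$.
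\end{lem}

\begin{proof}
We extend the barycentric coordinates of $F$ to affine functions on $\R^d$, and we let $\lambda$ be their minimum. If $F$ is a cone, we use the coordinates with respect to its generators. Let $\delta$ be the sum of the absolute values of at most $d$ affine functions whose common zero set is the affine hull of $F$. The conditions $\lambda>0$, $\delta=0$ describe the relative interior of $F$, which is disjoint from every face $G$ not containing $F$. By Observation~\ref{obscomp}, we have $\lambda^+\leqslant M\delta$ on all such $G$ if $M$ is large, so we can take $\omega_F=(\lambda-M\delta)^+$.
\end{proof}

\begin{lem}\label{lemterms}
Let $f$ be affine on every face of a complex $K$. Then there are simple functions $t_F$, one for every face $F$, such that $f=\sum_F t_F$ on $|K|$, and $t_F$ vanishes on all faces not containing $F$.
\end{lem}

\begin{proof}
We define $t_F$ by induction on $\dim F$ so that $f=\sum_{G\subseteq F}t_G$ on $F$. Let $\ell$ be an affine function equal to $f$ on $F$, and let $r=\ell-\sum_{G\subsetneq F}t_G$. By the inductive assumption, $r$ vanishes on the proper faces of $F$. So $|r|\leqslant M\omega_F$ on $F$ for large $M$ by Observation~\ref{obscomp}. The function $t_F=[r]_{M\omega_F}$ equals $r$ on $F$ and vanishes wherever $\omega_F$ does. The induction has at most $d+1$ levels, and a face has fewer than $2^{d+1}$ subfaces, so the number of components of $t_F$ is bounded in terms of $d$.
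\end{proof}

We call the $t_F$ the \textit{terms} of $f$, and we call $\St F$ the \textit{star of} $t_F$. The terms are indexed by the faces, so equal functions may count as different terms.

\section{Sharing neurons}\label{secshare}

The saving comes from letting one variable serve many separated regions at once. This device is used for univariate networks in~\cite{DDFHP, SYZ} and for extended formulations of polygons in~\cite{Shitov, KSZ, BHKL}. We need it in the following form, where the truncations remove the values produced between the regions.

\begin{lem}\label{lemshare}
Let $T$ be a finite family of functions on a set $D\subseteq\R^d$. Let $V$ be the linear span of $k$ simple functions, and let $S,S'\in V$ satisfy $0\leqslant S\leqslant S'$. Assume that $G_1,\ldots,G_m:\R^d\to\R^\kappa$ are maps with all coordinates in $V$ such that, at every $x\in D$ with $S(x)<S'(x)$, the lists
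$$\big(t(x)\big)_{t\in T}\quad\mbox{and}\quad\big(U(G_j(x))\big)_{1\leqslant j\leqslant m}$$
have the same non-zero entries, counted with multiplicity. Then the function
\begin{equation}\label{eqshare}
\sum_{t\in T}\left([t]_{S'}-[t]_S\right)
\end{equation}
is computed on $D$ by a network of depth four and width $O(k+m)$.
\end{lem}

\begin{proof}
We put $\Phi(z,s,s')=[U(z)]_{s'}-[U(z)]_s$. Then~\eqref{eqshare} equals $\sum_{j}\Phi(G_j,S,S')$ on $D$. Indeed, both sums vanish where $S=S'$, and at the other points they can differ only by zero summands. Two layers of width $O(k)$ compute the generators of $V$, by Observation~\ref{obssimple}. The affine map that follows these layers can output any number of elements of $V$ with no further neurons, so we let it output $S$, $S'$ and all the $G_j$. Two more layers of width $O(m)$ evaluate $m$ copies of the fixed function $\Phi$.
\end{proof}

\section{Fans in three dimensions}\label{secplane}

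To treat bounded and unbounded pieces alike, we pass to homogeneous functions on $\R^3$. A fan is \textit{complete} if it covers the whole space. Any triangulation of the boundary $\Omega$ of the octahedron $\{|x_1|+|x_2|+|x_3|\leqslant1\}$ that refines its facets gives such a fan, and we do not distinguish between the faces of the triangulation and the cones over them. We use the following result of de Berg and Schwarzkopf.

\begin{thr}\label{thrcut2}\emph{(See~\cite{BS}.)}
Let $m\geqslant1$, and let $n$ segments with disjoint relative interiors lie in a triangle. Then this triangle can be dissected into $O(1+n/m)$ triangles, the interior of each of which meets at most $m$ of the segments.
\end{thr}

General position plays no role in this statement. One can shorten and perturb the segments and take a limit of the resulting dissections, discarding the triangles that degenerate. An open triangle that meets a segment in the limit does so before the limit as well.

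The next lemma produces a coarse triangulation in which only some special vertices have high degree, and the terms look like cones near these vertices.

\begin{lem}\label{lemhubs}
Let $f$ be linear on every face of a complete simplicial fan $K$ in $\R^3$ with $N$ faces, and let $1\leqslant m\leqslant N$. Then there are a triangulation $\Sigma$ of $\Omega$ with $O(N/m)$ vertices, some of which are called hubs and the others ordinary, and a partition $T_0\cup T_1$ of the terms of $f$, such that

(i) $|T_0|=O(N/m)$, and all terms in $T_1$ vanish at all hubs;

(ii) every ordinary vertex has degree $O(1)$;

(iii) for any ordinary vertex $u$, only $O(m)$ terms take a non-zero value on $\St u$;

(iv) for any ordinary vertex $u$ and any $t\in T_1$, there is a linear map $A$ that vanishes at the hubs in $\St u$ and satisfies $t=U\circ A$ on $\St u$.
\end{lem}

\begin{proof}
The two-dimensional cones of $K$ cut every facet of $\Omega$ in at most $N$ segments with disjoint relative interiors. We apply Theorem~\ref{thrcut2} to each of the eight facets and get a dissection of $\Omega$ into $O(N/m)$ triangles. The interior of each of them meets at most $2m+1$ maximal cones of $K$. A term that is non-zero somewhere on such a triangle is, by continuity, non-zero at one of its interior points, and hence it corresponds to a face of one of these cones. So there are at most $7(2m+1)$ such terms.

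The dissection need not be face-to-face. We mark the corners of all triangles, add a point inside every triangle, and join it to the marked points on the boundary of that triangle. This gives a triangulation $\Sigma_0$ with $O(N/m)$ vertices, and hence with $O(N/m)$ faces by Euler's formula. The hubs are the vertices of $\Sigma_0$. At most seven terms are non-zero at a given point, so we get (i) by taking $T_0$ to be the family of the terms that are non-zero at some hub.

By Observation~\ref{obssimple}, every hub $v$ has a neighborhood in which each $t\in T_1$ equals $U\circ A$ for some linear map $A$ with $A(v)=0$. On every edge of $\Sigma_0$, we choose two points very close to its ends. They split every triangle of $\Sigma_0$ into three \textit{corner triangles}, which lie in the neighborhoods of the corresponding hubs, and a hexagon, which we triangulate by diagonals. We call the resulting triangulation $\Sigma_1$, and we let $\Sigma$ be its barycentric subdivision. The vertices of $\Sigma_1$ other than the hubs have bounded degree, which implies (ii).

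An ordinary vertex $u$ is the barycenter of a face $\varphi$ of $\Sigma_1$ that is not a hub, and $\St u$ is covered by the triangles of $\Sigma_1$ containing $\varphi$. These lie in at most two triangles of $\Sigma_0$, which proves (iii). If $\St u$ contains a hub $v$, then $v$ is a vertex of $\varphi$, so $\St u$ is covered by the corner triangles at $v$ and contains no other hub. This gives (iv) in this case. If $\St u$ contains no hub, then (iv) is the first claim of Observation~\ref{obssimple}.
\end{proof}

We are ready to prove the main result of this section.

\begin{thr}\label{thrfan}
Let $f$ be linear on every face of a complete simplicial fan in $\R^3$ with $N$ faces, and let $m$ be an integer with $1\leqslant m\leqslant N$. Then $f$ is a sum of $O(1+N/m^2)$ functions, each computed by a network of depth four and width $O(m)$.
\end{thr}

\begin{proof}
We use the notation of Lemma~\ref{lemhubs}. The terms in $T_0$ can be split into $O(1+N/m^2)$ groups of size at most $m$, and the sum of every group is computed directly by Observation~\ref{obssimple}. It remains to deal with $T_1$.

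For an ordinary vertex $u$, let $h_u$ be the function that is linear on the cones of $\Sigma$, equals one at $u$, and vanishes at all other vertices. It is simple by (ii). The sum of all the $h_u$ vanishes only on the cones over the hubs. So (i) and Observation~\ref{obscomp} give a number $M$ such that $|t|\leqslant M\sum_u h_u$ for all $t\in T_1$.

Two ordinary vertices \textit{conflict} if their stars have a common ordinary vertex. By (ii), every vertex has $O(1)$ conflicts. So we can color the ordinary vertices with $O(1)$ colors and split the color classes to get a partition $B_1,\ldots,B_q$ with $q=O(1+N/m^2)$, in which every $B_i$ has at most $m$ vertices and no conflicts. We put $\mu_i=M\sum_{u\in B_i}h_u$ and $S_i=\mu_1+\ldots+\mu_i$. Applying Observation~\ref{obspatch} to every term, we get
$$\sum_{t\in T_1}t=f_1+\ldots+f_q,\quad\mbox{where}\quad f_i=\sum_{t\in T_1}\left([t]_{S_{i-1}+\mu_i}-[t]_{S_{i-1}}\right).$$

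We fix $i$ and check that Lemma~\ref{lemshare} applies to $f_i$. Let $X$ be the set of the ordinary vertices in the stars of the vertices of $B_i$, and let $V$ be the span of the $h_w$ with $w\in X$. We have $|X|=O(m)$. Let $S\in V$ be obtained from $S_{i-1}$ by deleting the summands $Mh_w$ with $w\notin X$. These summands vanish wherever $\mu_i>0$, so $f_i$ does not change if we replace $S_{i-1}$ by $S$.

By (iii), there is a number $m'=O(m)$ such that, for every $u\in B_i$, at most $m'$ terms in $T_1$ take a non-zero value on $\St u$. We list the corresponding maps from (iv) as $A_{u,1},\ldots,A_{u,m'}$, filling the unused positions with zero maps. Every $w\in X$ lies in the star of exactly one vertex $u(w)\in B_i$, so we can define
$$G_j=\sum_{w\in X}h_w\cdot A_{u(w),j}(w).$$
For $u\in B_i$, the maps $G_j$ and $A_{u,j}$ agree at the ordinary vertices of $\St u$. They also agree at a hub in $\St u$, where both vanish. Since they are linear on the cones of $\Sigma$, they agree on all of $\St u$. Every point with $\mu_i>0$ lies in one of these stars, and $U(0)=0$. So Lemma~\ref{lemshare}, applied with $S'=S+\mu_i$, gives a network for $f_i$ of depth four and width $O(m)$.
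\end{proof}

\section{Meshes of higher dimension}\label{secmesh}

In this section, $K$ is a simplicial complex in $\R^d$ with $N$ faces, and $f$ is affine on every face. We begin with a consequence of Lemma~\ref{lemshare} that needs no face-to-face structure on the coarse level.

\begin{lem}\label{lemdiss}
Let $T$ be a family of terms of $f$, and let $L\subseteq|K|$ be compact. Assume that a neighborhood of $L$ is covered by $k$ full-dimensional polytopes with disjoint interiors and $O(1)$ facets each. Assume that each of them that meets $L$ meets the stars of at most $m$ terms in $T$. Then there are functions $g$ and $\mu\geqslant0$, computed by networks of depth four and width $O(k+m)$, such that $\mu>0$ on $L$, and $g=\sum_{t\in T}t$ at all points of $|K|$ with $\mu>0$.
\end{lem}

\begin{proof}
We discard the polytopes that miss $L$. The remaining ones, $\Delta_a$, still cover a neighborhood of $L$. We choose vectors $e_0,\ldots,e_d$ so short that the translates $\Delta_a+e_c$ cover $L$ for each $c$, and every translate meets only those stars that $\Delta_a$ meets.

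Let $H_0,\ldots,H_d$ be facet hyperplanes of the $\Delta_a$, possibly with repetitions. Their normals are linearly dependent, so $H_0+e_0,\ldots,H_d+e_d$ can have a common point only if $(e_0,\ldots,e_d)$ satisfies a non-trivial affine equation. We choose the vectors outside these finitely many conditions. Then every point of $L$ lies in the interior of some translate $\Delta_a+e_c$.

Let $h_{c,a}$ be the minimum of the affine functions that define the facets of $\Delta_a+e_c$, so $h_{c,a}$ is positive exactly in the interior of this polytope. By compactness, there is $\eta>0$ such that $\max_{c,a}h_{c,a}\geqslant2\eta$ on $L$. We write $x_0=1$, let $x_1,\ldots,x_d$ be the coordinates, and define
$$\mu_c=M\sum_a(h_{c,a}-\eta)^+,\qquad z_{c,a,i}=[x_i]_{Mh_{c,a}^+}.$$
Here $M\eta$ is taken larger than all the $|x_i|$ on the translates, and larger than the maximum $\beta$ of $|t|$ on $|K|$ over $t\in T$. The span $V$ of the functions $(h_{c,a}-\eta)^+$ and $z_{c,a,i}$ has $O(k)$ simple generators.

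For fixed $c$, the set $\{\mu_c>0\}$ is the disjoint union of the sets $W_a=\{h_{c,a}>\eta\}$. On $W_a$, we have $z_{c,a,i}=x_i$ and $z_{c,b,i}=0$ for $b\neq a$. So $V$ contains a function that agrees on every $W_a$ with an arbitrarily prescribed affine function. At most $m$ terms in $T$ take a non-zero value on $W_a\cap|K|$. By Observation~\ref{obssimple}, we can therefore choose $G_1,\ldots,G_m$ so that $U\circ G_j$ is the $j$th of these terms on $W_a$, or zero if there is no such term. Hence Lemma~\ref{lemshare} applies with $D=|K|$, $S=\sum_{b<c}\mu_b$ and $S'=S+\mu_c$.

The sum $g$ of the $d+1$ resulting networks equals $\sum_{t\in T}[t]_{\mu_0+\ldots+\mu_d}$ on $|K|$. It remains to take $\mu=(\mu_0+\ldots+\mu_d-\beta)^+$.
\end{proof}

For regular complexes, the required dissections come from quadtrees. We use the shifting argument of Chan~\cite{Chan}.

\begin{lem}\label{lemregular}
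If $K$ is $\theta$-regular, then $f$ is computed on $|K|$ by a network of depth four and width $O(\sqrt N)$.
\end{lem}

\begin{proof}
We fix an odd number $q\in\{d+1,d+2\}$, and we first check that
\begin{equation}\label{eqdens}
\mbox{a cube of side $\sigma$ meets $O(1)$ stars of diameter at least $\sigma/(4q)$.}
\end{equation}
If $\St F$ is such a star, then the cube meets a maximal face $\tau\supseteq F$, and $\diam\St F\leqslant(2/\theta)\diam\tau$. Shrinking $\tau$ towards a point of the cube, we find in $\tau$ a ball of radius $\Omega(\sigma)$ within distance $O(\sigma)$ of the cube. By comparing volumes, there are $O(1)$ choices of $\tau$, and hence $O(1)$ choices of $F$.

After a similarity, we can assume that $|K|\subset(0,1)^d$ and $\diam|K|<1/(4q)$. For $j=0,\ldots,q-1$, the $j$\textit{-cubes} are the cube $R_j=[-j/q,\,2-j/q]^d$ and all cubes obtained from it by repeated subdivision into $2^d$ equal children. Let $Y$ be the star of a term $t$, let $x\in Y$, and choose $\sigma=2^{-l}$ with $2q\diam Y<\sigma\leqslant4q\diam Y$. Since $q$ is odd and $l\geqslant0$, the numbers $j/q$ run over all multiples of $\sigma/q$ modulo $\sigma$. So, for each coordinate $i$, at most one $j$ makes the distance from $x_i+j/q$ to $\sigma\mathbb{Z}$ smaller than $\sigma/(2q)$. As $q>d$, there is a $j$ for which $Y$ lies in the interior of a $j$-cube $Q_t$ of side $\sigma$. We assign $t$ to this $j$. It suffices to compute the sum of the family $T$ of the terms assigned to one $j$.

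Let $m=\lceil\sqrt N\rceil$. We go through the $j$-cubes that contain some $Q_t$ with $t\in T$, from smaller to larger ones. We mark a cube if it contains $Q_t$ for at least $m$ terms $t\in T$ whose cubes do not lie in a previously marked cube. At most $N/m$ cubes get marked. We additionally mark $R_j$ and the smallest $j$-cube containing any two marked cubes, which leaves $O(m)$ marked cubes in total.

Let $Q'$ be an unmarked child of a marked cube. It contains at most one maximal marked cube $Q''$, and we put $Q''=\varnothing$ if there is none. The closures of the sets $Q'\setminus Q''$ dissect $R_j$, and each of them can be dissected into at most $2d$ boxes. If the star of $t\in T$ meets such a closure, then the interior of $Q_t$ meets it too. So either $Q_t$ lies in $Q'$ but not in $Q''$, which happens for fewer than $m$ terms because $Q'$ is unmarked, or $Q_t$ strictly contains $Q'$, which happens for $O(1)$ terms by~\eqref{eqdens}. We complete the proof by applying Lemma~\ref{lemdiss} to these boxes with $L=|K|$.
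\end{proof}

For arbitrary complexes, we use the cutting theorem for hyperplanes.

\begin{thr}\label{thrcutd}\emph{(See~\cite{Chaz}.)}
Given $n$ hyperplanes in $\R^d$ and $1\leqslant s\leqslant n$, the space can be dissected into $O(s^d)$ possibly unbounded simplices, the interior of each of which meets at most $n/s$ of the hyperplanes.
\end{thr}

\begin{lem}\label{lemgeneral}
For arbitrary $K$, the function $f$ is computed on $|K|$ by a network of depth $O(1)$ and width $O(N^{d/(d+1)})$.
\end{lem}

\begin{proof}
We use induction on $d$, and the case $d=0$ is trivial.

\textit{Step 1.} Let $\psi$ be linear on every face of a simplicial fan in $\R^e$ with $n$ faces, where $1\leqslant e\leqslant d$. We claim that $\psi$ is computed on this fan with depth $O(1)$ and width $O(n^{(d-1)/d})$. Let $y$ be one of the $2e$ functions $\pm x_i$. The intersection of the fan with $\{y=1,\ \|x\|_\infty\leqslant2\}$ has a triangulation with $O(n)$ faces on which $\psi$ is affine; one can take the barycentric subdivision. The inductive assumption gives a network of depth $O(1)$ and width $O(n^{(e-1)/e})$ for this section. We carry $y$ through its layers and multiply all its constant terms by $y$. The new network equals $\psi$ at all points of the fan where $(2y-\|x\|_\infty)^+$ is positive. The sum of these $2e$ simple functions is at least $\|x\|_\infty$, so the claim follows from Observation~\ref{obspatch} after scaling them.

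\textit{Step 2.} Let $m=\lceil N^{d/(d+1)}\rceil$, and let $\deg F$ be the number of faces containing $F$. We call $F$ \textit{heavy} if $\deg F>m$. For such an $F$, let $\ell$ be an affine function equal to $f$ on $F$. On $\St F$, the difference $f-\ell$ factors through the projection along the affine hull of $F$. The resulting function is linear on the cones over the images of the faces containing $F$, and these cones form a simplicial fan with fewer than $\deg F$ faces. By Step~1, there is a network $g_F$ of depth $O(1)$ and width $O((\deg F)^{(d-1)/d})$ that equals $f$ on $\St F$. The total width of these networks is $O(m)$, because
$$\sum_{F\ \mathrm{heavy}}(\deg F)^{(d-1)/d}\leqslant m^{-1/d}\sum_F\deg F\leqslant2^{d+1}Nm^{-1/d}=O(m).$$

\textit{Step 3.} Let $L$ be the compact set of the points of $|K|$ at which the functions $\omega_F$ of Lemma~\ref{lemwindow} vanish for all heavy $F$. No point of $L$ lies in the relative interior of a heavy face, so every point of $L$ lies in at most $m$ faces. We enlarge every face $\tau$ to the polytope $\widehat\tau=\tau+[-\varepsilon_\tau,\varepsilon_\tau]^d$, which has $O(1)$ facets. The numbers $\varepsilon_\tau>0$ are chosen so that all facet hyperplanes are distinct, and so small that every point of $L$ still lies in at most $m$ of the $\widehat\tau$. We apply Theorem~\ref{thrcutd} to these $O(N)$ hyperplanes with $s=N^{1/(d+1)}$, and we clip the $O(m)$ cells to a large cube.

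Let $\Delta$ be a cell that meets $L$. If $\Delta$ meets a face $\tau$, then either a facet hyperplane of $\widehat\tau$ meets the interior of $\Delta$, or $\Delta\subseteq\widehat\tau$. The first option occurs for $O(N/s)=O(m)$ faces, and the second one for at most $m$ faces. So $\Delta$ meets $O(m)$ stars. Applying Lemma~\ref{lemdiss} to the family of all terms, we get networks $g$ and $\mu$ of width $O(m)$ such that $\mu>0$ on $L$, and $g=f$ at all points of $|K|$ with $\mu>0$.

The sum of $\mu$ and the $\omega_F$ with heavy $F$ is positive on $|K|$, so it is at least $|f|$ after scaling. Also, $g_F=f$ at all points of $|K|$ with $\omega_F>0$. Now Observation~\ref{obspatch} completes the proof.
\end{proof}

\section{Completing the proofs}\label{seccompl}

We first bring functions on the plane to the form used in Section~\ref{secplane}.

\begin{lem}\label{lemhom}
Let $f:\R^2\to\R$ be piecewise affine with at most $p$ pieces. Then $f(x)=\widehat f(x,1)$, where $\widehat f$ is linear on every face of a complete simplicial fan in $\R^3$ with $O(p)$ faces.
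\end{lem}

\begin{proof}
The complement of the pieces is a plane graph whose edges are segments, rays and lines. Two distinct affine functions can agree only along a line. So this graph has no vertex of degree one, and the two edges at a vertex of degree two are collinear and can be merged. Now all vertices have degree at least three. Adding a vertex at infinity and using Euler's formula, we see that there are at most $3p$ edges.

We put $\widehat f(x,w)=|w|\,f(x/|w|)$ for $w\neq0$. This function is Lipschitz on each open half-space and is even in $w$, so it extends continuously to $\R^3$. The cones over the edges of our graph, their mirror images and the coordinate planes cut $\Omega$ along a graph with $O(p)$ edges. Any completion of this graph to a triangulation with $O(p)$ vertices gives the desired fan.
\end{proof}

The lower bounds at unrestricted depth come from the usual count of parameters.

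\begin{obs}\label{obscount}
Fix $n$ points in $\R^d$. For almost all assignments of real values to them, every network that takes these values has at least $n$ weights and biases. In particular, it has $\Omega(\sqrt n)$ neurons, and its width $W$ and depth $L\geqslant1$ satisfy $W^2L=\Omega(n)$.
\end{obs}

\begin{proof}
There are finitely many architectures with fewer than $n$ parameters. For each of them, the vector of values depends on the parameters in a locally Lipschitz way, so it ranges over a set of measure zero in $\R^n$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thrmain} and~\ref{thrtrade}]
We apply Theorem~\ref{thrfan} to the function $\widehat f$ of Lemma~\ref{lemhom}. For $m=\lceil\sqrt N\rceil$, there are $O(1)$ summands, and running them in parallel gives part (a) of Theorem~\ref{thrmain}. For Theorem~\ref{thrtrade}, we take $m=\min\{N,\lfloor cW\rfloor\}$ with a small constant $c>0$. We compute the $O(1+p/W^2)$ summands one after another, using $O(1)$ more neurons per layer to carry the input and the running sum.

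A function with at most $p$ pieces can take arbitrary values at the points $(0,0),(1,0),\ldots,(p,0)$. So Observation~\ref{obscount} gives part (b) of Theorem~\ref{thrmain} and the optimality in Theorem~\ref{thrtrade}.

For part (c), we use a local obstruction of the kind observed in~\cite{MB}. We take $n=\lfloor(p-1)/3\rfloor$ disjoint triangles, no three of whose centroids are collinear. Let $f$ be the minimum of the barycentric coordinates on each triangle and zero elsewhere. This function has $3n+1$ pieces. Near a centroid $v$, the set where $f$ is not locally affine consists of exactly three rays from $v$.

Consider a network of depth two for $f$. Every neuron of its first layer either is constant or fails to be affine along exactly one line. If none of these lines passes through $v$, then the first layer is affine near $v$. In this case, near $v$, the function $f$ is an affine function plus a linear combination of functions $|\ell_i|$, where the $\ell_i$ are pairwise non-proportional affine functions that vanish at $v$. The set where such a function is not locally affine is a union of lines through $v$, which is a contradiction. So every centroid lies on one of the lines, and the first layer has at least $n/2$ neurons.
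\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrmesh}]
The upper bounds are Lemmas~\ref{lemregular} and~\ref{lemgeneral}. In a $\theta$-regular complex, every vertex lies in $O(1)$ faces by a comparison of solid angles, so there are $\Omega(N)$ vertices. The values of $f$ at them are arbitrary, and Observation~\ref{obscount} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corpoly}]
The normal fan of a three-dimensional polytope $P$ with $n$ vertices has a simplicial refinement with $O(n)$ faces. So Theorem~\ref{thrfan} with $m=\lceil\sqrt N\rceil$ gives a network with $O(\sqrt n)$ neurons for the support function. By a theorem of Hertrich and Loho~\cite[Theorem~4.1]{HL}, the value $\vxc(P)$ is at most a constant multiple of the number of neurons of any such network.

Conversely, an equality $P+Q=R$ is inherited by the faces of the three polytopes in any given direction, and passing to a face does not increase $\xc$. Hence $\vxc$ of a pyramid is at least $\vxc$ of its base, and the lower bound follows from the one for polygons in~\cite{BHKL}.
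\end{proof}

\section{Concluding remarks}

We proved that the worst function with $p$ pieces on the plane needs $\Theta(\sqrt p)$ neurons at any depth from four on. Together with Zanotti's upper bound, part (c) of Theorem~\ref{thrmain} shows that it needs $\Theta(p)$ neurons at depth two. The networks in part (a) have $O(p)$ weights in total, which is optimal as well. The weights are real numbers that depend on the geometry of the pieces, and we claim no bound on their magnitude. Our argument spends two layers on recognizing the region and two on evaluating the terms, so it leaves one depth undecided.

\begin{quest}
Is $O(\sqrt p)$ the right number of neurons for networks of depth three?
\end{quest}

For $d\geqslant3$, we have found the optimal order only for regular complexes. For arbitrary complexes with $N$ faces, the worst case lies between constant multiples of $\sqrt N$ and $N^{d/(d+1)}$, and we do not know the true exponent even for tetrahedral meshes in $\R^3$.

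\end{document}
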